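# COUNTING THE JUMPING RATIONAL CURVES OF AN ARBITRARY SEMISTABLE SHEAF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a semistable reflexive sheaf of rank $r$ on $\mathbb P^n$. Ran computed the degree of its divisor of jumping rational curves under two hypotheses on the restriction of $E$ to lines. We remove both hypotheses for curves of degree $d\ge 2r^4$. The answer is a closed formula in the discriminant of $E$ and the generic splitting types of its stable factors. No formula in Chern classes and generic splitting types of $E$ holds in all degrees, and ours can fail for $d=r^2-5r$. For $E$ stable and $d$ large we also determine the components of the divisor and count the jumping curves without weights, with no divisibility condition on $d$.

## INTRODUCTION

Let $E$ be a reflexive sheaf of rank $r$ on $\mathbb P^n_{\mathbb C}$, $n\ge2$. Stability and semistability refer to the slope. If $f:\mathbb P^1\to\mathbb P^n$ avoids the singular locus of $E$, then $f^*E=\bigoplus\mathcal O(k_l)$. This bundle is *balanced* if the $k_l$ are equal, and *almost balanced* if they differ by at most 1. The map $f$ is *jumping* if $(k_1,\dots,k_r)$ differs from the splitting type on a general map of the same degree.

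When $E$ is balanced on a general rational curve of degree $d$, the jumping curves form a divisor. In rank 2, its degree was found by Barth for lines [B], and by Manaresi and Vitter for plane conics [M], [V]. Ran [R, Theorem 3.1] treated every rank and degree, assuming that $E$ is almost balanced on a general line (condition AB) and that the positive subspaces coming from lines through a general point can be made transverse to any given subspace (condition T). Condition AB already fails for $\mathrm{Sym}^2T_{\mathbb P^2}$.

Our aim is to do without these conditions. Put
$$\delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2,\qquad v_i(E)=\frac12\sum_l(k_l-\bar k)^2,$$
where $(k_l)$ is the generic splitting type in degree $i$ and $\bar k$ is its mean. Theorem 3.1 says that for $d\ge2r^4$, whenever $E$ is generically balanced in degree $d$, the jumping divisor has numerical class
$$\delta(E)\,H-\sum_{i\le d/2}\Big(\sum_\alpha v_i(E_\alpha)\Big)\Delta_i .\tag{0.1}$$
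Here the $E_\alpha$ are the stable factors of $E$, $H$ is the divisor of curves meeting a linear space of codimension 2, and the $\Delta_i$ are the boundary divisors of Kontsevich's space. The bound on $d$ is independent of $n$ and of the Chern classes. For every semistable $E$, the theorem applies to all $d\ge 2r^4$ divisible by $\mathrm{lcm}(1,\dots,r)$.

Theorem 3.2 concerns stable $E$ and all sufficiently large $d$, whether or not $E$ is generically balanced. The jumping locus then has one divisorial component for each simple factor of the holonomy group whose period divides $d$, and we compute the degree of each.

Some restriction on $d$ is unavoidable. Example 3.5 gives two bundles with the same Chern classes and the same generic splitting types in all degrees, but different numbers of jumping conics. Example 3.6 shows that (0.1) can fail for $d=r^2-5r$. So the order of the best bound lies between $r^2$ and $r^4$. We have not determined it.

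In related work, Coskun [C] computed invariants of jumping curves for tautological bundles and for the Horrocks–Mumford bundle, and Larson [L] found universal classes for splitting loci on $\mathbb P^1$-bundles. The problem here is the contribution of the reducible curves. We use the holonomy group of Bogomolov and Balaji–Kollár [BK], and the Grauert–Mülich theorem of Patel–Riedl–Tseng [PRT]. Deducing slope estimates from the latter follows Lehmann–Riedl [LR]. Positivity of sheaves of differential operators appears in Ran–Clemens [RC]. The use of Riemann–Roch on a one-parameter family comes from [R], and a component of a reducible fibre is contracted in [V].

Sect. 1 sets up the families of curves. Sect. 2 shows that the Atiyah algebra of the holonomy bundle is positive on rational curves, and derives the qualitative results. The formulas and examples are in Sect. 3.

## 1. FAMILIES OF RATIONAL CURVES

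Let $\Pi_d$ be the projective space of nonzero $(n+1)$-tuples of binary forms of degree $d$, and $R_d\subset\Pi_d$ the open set of morphisms. Let $M_d=\overline M_{0,0}(\mathbb P^n,d)$. Its boundary components $\Delta_i$, $1\le i\le d/2$, generically parametrize curves with two components, of degrees $i$ and $d-i$. See [FP] for the facts recalled here.

Take general linear spaces $A_1,\dots,A_p$ of codimensions $a_j\ge2$, with $\sum(a_j-1)=(n+1)d+n-4$. Let $B=B(a.)$ be the space of $p$-pointed stable maps of degree $d$ whose $j$-th point maps to $A_j$. By Kleiman transversality, $B$ is a smooth complete curve, possibly disconnected, with the following property.

**(GP)** *Given finitely many closed subsets of $M_d$, fixed before the $A_j$, the curve $B$ misses those of codimension $\ge2$ and meets the divisorial ones transversely.*

Pulling back the universal curve of $M_d$ gives a smooth surface with maps
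$$\pi:X\to B,\qquad F:X\to\mathbb P^n .$$
The singular fibres of $\pi$ are pairs of $(-1)$-curves. By (GP), $F(X)$ misses any prescribed subset of codimension $\ge3$. The preimage of a prescribed subset of codimension 2 is finite and lies in smooth fibres.

Write $N_d(\cdots)$ for the number of rational curves of degree $d$ with marked points on general linear spaces of the indicated codimensions, or 0 if the dimensions do not match. If $L=F^*\mathcal O(1)$, then $L^2=N_d(2,a.)$. The number of fibres lying in $\Delta_i$ is
$$D_i(a.)=\epsilon_i\sum_{I\subset\{1,\dots,p\}}\ \sum_{s=1}^{n-1}N_i(a_I,s)\,N_{d-i}(a_{I^c},n-s),\tag{1.1}$$
where $\epsilon_i=\frac12$ if $2i=d$ and $\epsilon_i=1$ otherwise. All these numbers are given by the Kontsevich–Manin recursion. For $n=2$,
$$L^2=N_d,\qquad D_i=\epsilon_i\binom{3d-2}{3i-1}i(d-i)N_iN_{d-i}.$$

In each singular fibre $C_1\cup C_2$, contract a component $C_1$ of degree $i\le d/2$. We obtain $\sigma:X\to X'$, where $X'$ is a $\mathbb P^1$-bundle over $B$.

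To describe $F$ near such a fibre, let $\Omega_i$ be the irreducible variety of pairs $(f_1,f_2)\in R_i\times R_{d-i}$ with $f_1(1:0)=f_2(0)$. We use homogeneous coordinates $(u:w)$ for $f_1$ and an affine coordinate $z$ for $f_2$. A *smoothing* of the pair is a vector $\Phi(z,t)$ of polynomials of degree $\le d$ in $z$, holomorphic for small $t$, such that:

- $\Phi$ has order $i$ at the origin and its leading form represents $f_1$;
- $\Phi(z,0)/z^i$ represents $f_2$.

A smoothing defines a map on the blow-up of $\mathbb P^1\times(\text{disc})$ at the origin. Every pair has one: with representatives satisfying $f_1(1,0)=f_2(0)$, take $f_1(z,t)+z^i(f_2(z)-f_2(0))$.

Near a singular fibre, $L(iC_1)$ descends to $X'$, so $F$ is given by a smoothing of some pair. Möbius transformations of $z$ fixing 0, together with $(z,t)\mapsto(z+bt,ct)$, realize all reparametrizations of this pair. By (GP), we may therefore assume that the pair lies in any prescribed dense open subset of $\Omega_i$.

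**Lemma 1.1.** *Let $F$ be defined by a smoothing of $(f_1,f_2)$. Let $\gamma(z)$ be any arc in $R_i$ with $\gamma(0)=f_1$ and $\gamma(z)(1:0)=f_2(z)$. Then there is a germ $g:(\mathbb C^2,0)\to R_i$ with $g(z,0)=\gamma(z)$ such that, near the exceptional curve,*
$$F(z,t)=g(z,t)(z:t).$$

*Proof.* Lift $\gamma(z)$ to a vector of forms, normalized by $z^i\gamma(z)(1,0)=\Phi(z,0)$. Then $\gamma(0)$ is the leading form of $\Phi$. Hence $\Phi(z,t)-\gamma(z)(z,t)$ has order $\ge i+1$ and vanishes for $t=0$. Write it as $t\sum_b h_b(z,t)z^bt^{i-b}$, and put $g=\gamma(z)+t\sum_b h_b(z,t)u^bw^{i-b}$. ∎

## 2. JUMPING LOCI

We first recall some facts about principal bundles on $\mathbb P^1$ with connected reductive structure group [G], [Ram]. Every such bundle is induced from $\mathcal O(1)$ by a unique dominant coweight $\lambda$, called its *type*. We denote it by $\mathcal O(1)^\lambda$. Summing over the positive roots,
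$$h^1(\mathrm{ad})=\sum_{\beta>0}\max(\langle\beta,\lambda\rangle-1,0).\tag{2.1}$$
The bundle is *rigid* if this number is 0.

The miniversal deformation has a smooth base with tangent space $H^1(\mathrm{ad})$. In it, the type $\lambda$ occurs only at the origin, and the general member is rigid. A family with smooth base and surjective Kodaira–Spencer map is locally pulled back from the miniversal one by a submersion. In such a family, the locus of type $\lambda$ is smooth of codimension (2.1).

Any algebraic family over an irreducible base is locally constant, in the classical topology, over a dense Zariski open set. Indeed, there are only countably many types, and generic smoothness applies to the scheme of isomorphisms.

We use the following form of the Grauert–Mülich theorem [PRT, Proposition 3.1].

**Lemma 2.1.** *Let $\mathcal V$ be torsion-free on $\mathbb P^n$, let $f\in R_d$ be general, and write $f^*\mathcal V=\bigoplus\mathcal O(k_l)$ with $k_1\le k_2\le\cdots$. If $k_{s+1}\ge k_s+2$, then $\mathcal V$ has a quotient of rank $s$ and degree $(k_1+\dots+k_s)/d$. If $\mathcal V$ is semistable, consecutive $k_l$ differ by at most 1.*

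For the rest of this section, $E$ is a stable reflexive sheaf of rank $r\ge2$ and $U$ is its locally free locus. The complement of $U$ has codimension $\ge3$. We identify vector bundles on $U$ with their reflexive extensions. An open set is *big* if its complement has codimension $\ge2$. Big open sets are simply connected.

By [BK, Theorem 20 and its proof], $E|_U$ has a reduction $P$ to a smallest reductive group $G\subset GL_r$, the *holonomy group*. The direct summands of the polystable sheaves $(E^{\otimes l}\otimes E^{*\otimes l'})^{**}$ are exactly the sheaves $P(W)$ associated to the $G$-invariant subspaces $W$ of the corresponding tensor spaces. The group $G$ is connected because $U$ is simply connected. It acts irreducibly on $\mathbb C^r$, so its centre consists of scalars.

Write the adjoint group of $G$ as a product $\prod G_j$ of simple groups, with Lie algebras $\mathfrak g_j$. Let $P_j$ be the induced $G_j$-bundle, $\bar P=\prod P_j$, and
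$$\mathcal G_j=P(\mathfrak g_j),\qquad \mathcal G=\bigoplus\mathcal G_j\subset\mathcal End\,E .$$
The $\mathcal G_j$ are stable of degree 0, and the direct summands of $\mathcal G$ are the sums of some of them. The Atiyah algebra $\mathcal A$ of $\bar P$ is an extension on $U$:
$$0\to\mathcal G\to\mathcal A\to T\to0,\qquad T=T_{\mathbb P^n}.\tag{2.2}$$
For $f:\mathbb P^1\to U$, the Kodaira–Spencer map of the family of bundles $f^*\bar P$ is the connecting map $H^0(f^*T)\to H^1(f^*\mathcal G)$. It is surjective when $H^1(f^*\mathcal A)=0$.

**Lemma 2.2.** *Every quotient of $\mathcal A$ of positive rank has positive degree.*

*Proof.* Suppose that $Q\ne0$ is a torsion-free quotient of degree $\le0$, and let $I$ be the image of $\mathcal G$ in $Q$. Then $\deg I\ge0$. On $U$, the sheaf $Q/I$ is a quotient of $T$, so it has positive degree unless it is supported in codimension $\ge2$. Hence $\deg I=0$, and $Q=I$ on a big open set $U'$.

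The kernel of $\mathcal G\to I$ is saturated of degree 0, so it is a direct summand of $\mathcal G$. It omits some $\mathcal G_j$. The projection $\mathcal G\to\mathcal G_j$ therefore extends to $\mathcal A$ over $U'$. This is a holomorphic connection on $P_j$, and it induces one on $\mathcal G_j$.

It follows that $\mathcal G_j$ is trivial on a general line. Since $\bigwedge^2T$ is ample on that line, the curvature $\bigwedge^2T\to\mathcal End\,\mathcal G_j$ vanishes along it, and hence identically. As $U'$ is simply connected, $\mathcal G_j$ is trivial on $U'$, and so on $\mathbb P^n$. But it is stable of rank $\ge3$. ∎

Fix $\nu\ge0$ such that $\mathcal A(\nu)$ is globally generated.

**Proposition 2.3.** *(i) Let $b\ge0$ be an integer and $d\ge r^2b+r^4/2+r^3/6$. For general $f\in R_d$, all summands of $f^*\mathcal A$ have degree $\ge b$.*

*(ii) If $d\ge2r^4+2\nu r^2$, the maps $f:\mathbb P^1\to U$ with $H^1(f^*\mathcal A)\neq0$ have codimension $\ge3$ in $R_d$.*

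*Proof.* (i) Let $\rho=\mathrm{rk}\,\mathcal G\le r^2-1$, and let $k_1\le k_2\le\cdots$ be the splitting type of $f^*\mathcal A$. Suppose $k_1<b$. Let $s\le\rho+1$ be maximal such that $k_{l+1}\le k_l+1$ for all $l<s$. Then
$$K:=k_1+\dots+k_s<sb+\binom s2\le r^2b+r^4/2.$$
If $s\le\rho$, Lemmas 2.1 and 2.2 give $K\ge d$, a contradiction.

Let $s=\rho+1$, and consider the map $f^*\mathcal G\to\bigoplus_{l\le s}\mathcal O(k_l)$. Its cokernel is a quotient of $f^*T$ of positive rank, so it has degree $\ge d$. The degree of its image is at least the sum of the negative entries in the splitting type of $f^*\mathcal G$. Since $\mathcal G$ is a summand of $\mathcal End\,E$, Lemma 2.1 for $E$ bounds this sum below by
$$-\sum_{1\le l<l'\le r}(l'-l)=-\frac{r^3-r}6 .$$
Thus $K\ge d-r^3/6$, again a contradiction.

(ii) Choose a presentation $\bigoplus\mathcal O(-b_l)\to\mathcal O(-\nu)^N\to\mathcal A\to0$. For $\varphi\in\Pi_d$, substitute $\varphi$ into its matrix and let $\mathcal A_\varphi$ be the cokernel on $\mathbb P^1$. If $\varphi$ is a morphism, then $\mathcal A_\varphi=\varphi^*\mathcal A$. The group $H^1(\mathcal A_\varphi)$ is the cokernel of
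$$\bigoplus H^1(\mathcal O(-db_l))\to H^1(\mathcal O(-d\nu))^N,$$
so the set $Z\subset\Pi_d$ where it is nonzero is closed.

Take $f_0\in R_{d-2}$ general and $\varphi=qf_0$, where $q$ is any nonzero quadratic form. The matrix for $\varphi$ is the matrix for $f_0$ with its columns multiplied by powers of $q$. So $\mathcal A_\varphi$ surjects onto $(f_0^*\mathcal A)(-2\nu)$ with torsion kernel. By (i) with $b=2\nu$, we get $H^1(\mathcal A_\varphi)=0$. Thus $Z$ misses the projective plane $\{qf_0\}$, and its codimension is at least 3. ∎

The topological type of $f^*P_j$ lies in the finite group $\pi_1(G_j)$. Since $H_2(U,\mathbb Z)=\mathbb Z$, it is $d$ times the type on a line. Let $e_j$, the *period* of $G_j$, be the order of the type on a line, and put $e(E)=\mathrm{lcm}_j(e_j)$. As $\mathfrak g_j\subset\mathfrak{gl}_r$, the classification of simple groups gives $e_j\le|\pi_1(G_j)|\le r$. If $G\supset SL_r$, then $e(E)\mid d$ is just the condition $r\mid dc_1(E)$.

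**Corollary 2.4.** *Let $d\ge r^4$ and let $f\in R_d$ be general. Then $f^*\bar P$ is rigid, $f^*P_j$ is trivial if and only if $e_j\mid d$, and $f^*E$ is balanced if and only if $e(E)\mid d$.*

*Proof.* By Proposition 2.3(i), the Kodaira–Spencer map is surjective at $f$, so the general bundle is rigid. By (2.1), the type of $f^*P_j$ is zero or minuscule. A nonzero minuscule coweight is not in the coroot lattice, so it is topologically nontrivial. Finally, $f^*E$ is balanced exactly when the type of $f^*P$ is central. ∎

We now turn to the singular fibres of $X\to B$. The next lemma holds for any principal bundle $P$ on $U$ with connected reductive structure group.

**Lemma 2.5.** *Near a contracted curve $C_1$ of degree $i$, we have $F^*P\simeq\mathcal O(-C_1)^\lambda$, where $\lambda$ is the generic type in degree $i$. Hence the restriction of $F^*P$ to the complement of the contracted curves extends uniquely to a bundle $P'$ on $X'$.*

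*Proof.* We may assume that $f_1$ lies in the open set $R_i^0$ over which the family $f^*P$ is locally constant. Identify this family near $f_1$ with $\mathcal O(1)^\lambda$. By Lemma 1.1, $F^*P$ is then the pullback of $\mathcal O(1)^\lambda$ by the map $(z:t)$, which pulls $\mathcal O(1)$ back to $\mathcal O(-C_1)$. This bundle is trivial off $C_1$, so it extends over the point $\sigma(C_1)$. Uniqueness follows from Hartogs' theorem. ∎

The following result takes the place of conditions AB and T.

**Proposition 2.6.** *Let $P$ be the holonomy bundle of $E$ and let $d\ge2r^4$. Then $P'$ is rigid on each fibre $\sigma(C_2)$. In particular, it has the same type there as on the general fibre.*

*Proof.* We may replace $P$ by $\bar P$. Evaluating the identification in Lemma 2.5 at $(1:0)$ gives a point $\tau(f)\in\bar P_{f(1:0)}$ for each $f$ near $f_1$. The function $z$ generates $\mathcal O(-C_1)$ at the node. So, for any arc $\gamma$ as in Lemma 1.1, the bundle $V=\bar P'|_{\sigma(C_2)}$ has the following description:
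$$V=f_2^*\bar P\ \text{ off }0,\qquad \tau(\gamma(z))\,\lambda(z)^{-1}\ \text{ is a regular section of }V\text{ at }0.\tag{2.3}$$
The bundle $V$ does not depend on $\gamma$ or $\tau$, because $\bar P'$ does not. By (2.3), it does not depend on the smoothing either. It is therefore defined for every pair in $\Omega_i$ with $f_1\in R_i^0$ and $f_2(\mathbb P^1)\subset U$.

Near 0 we have $\mathrm{ad}\,V=\sum_kz^{-k}\mathcal G^{\ge k}$. Here the fibre of $\mathcal G^{\ge k}\subset f_2^*\mathcal G$ at $z$ is the fibre at $(1:0)$ of the sum of the summands of $\gamma(z)^*\mathcal G$ of degree $\ge k$. With $\gamma(z)=f_1+(f_2(z)-f_2(0))u^i$, this varies algebraically with the pair. So rigidity of $V$ is a Zariski open condition. By (GP), it suffices to find one pair for which it holds.

Start with a general pair and put $m=r-1$. By Lemma 2.1, the weights of $\lambda$ on $\bigoplus\mathfrak g_j$ lie in $[-m,m]$. Hence $(f_2^*\mathcal G)(-m\cdot0)\subset\mathrm{ad}\,V$, with torsion quotient. Also
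$$d-i\ge r^4\ge r^2(r-2)+r^4/2+r^3/6,$$
so Proposition 2.3(i) gives $H^1((f_2^*\mathcal A)(-m))=0$. Therefore both maps in
$$H^0((f_2^*T)(-m\cdot 0))\to H^1((f_2^*\mathcal G)(-m\cdot 0))\to H^1(\mathrm{ad}\,V)\tag{2.4}$$
are surjective.

Keep $f_1$ fixed, and vary $f_2$ in the smooth variety $S$ of maps that agree with it modulo $z^m$. The tangent space of $S$ is the first term of (2.4). Choose a local section $\eta$, through $f_1$, of the evaluation map $R_i\to\mathbb P^n$ at $(1:0)$. For $f\in S$ take $\gamma=\eta\circ f$. Then the modification (2.3) is made throughout with one fixed local trivialization $\tau\circ\eta$ of $\bar P$.

Let $v$ be a tangent vector to $S$. On a disc around 0, lift $v$ to $f_2^*\mathcal A$ using this trivialization. The lift vanishes to order $m$ at 0. On $\mathbb P^1\setminus\{0\}$, lift $v$ arbitrarily. The difference of the two lifts represents both the image of $v$ under (2.4) and the Kodaira–Spencer class of the family $V$. So the Kodaira–Spencer map is surjective, and the family has a rigid member. ∎

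For $e_j\mid d$ and $d\ge r^4$, let $\Theta_j$ be the locus of maps $f:\mathbb P^1\to U$ of degree $d$ with $f^*P_j$ nontrivial. This is the locus where $H^1((f^*\mathcal G_j)(-1))\ne0$, so it is locally the zero set of a determinant. Let $\theta_j$ be the highest root of $G_j$.

**Proposition 2.7.** *Let $d\ge2r^4+2\nu r^2$. The $\Theta_j$ with $e_j\mid d$ are nonempty, irreducible and distinct, and they are exactly the divisorial components of the jumping locus of $E$. On a disc transverse to $\Theta_j$ at a general point, the family $f^*P_j$ is the miniversal deformation of $\mathcal O(1)^{\theta_j^\vee}$.*

*Proof.* Let $R'$ be the set of maps to $U$ with $H^1(f^*\mathcal A)=0$. On $R'$, each type of $f^*\bar P$ occurs in codimension $h^1(f^*\mathcal G)$. By Proposition 2.3(ii), every divisor of $R_d$ meets $R'$.

*Step 1: codimension one.* Suppose that (2.1) equals 1 for a simple group with highest root $\theta$. Then $\langle\theta,\lambda\rangle=2$, and all other roots have value $\le1$ on $\lambda$. If $\langle\beta,\theta^\vee\rangle=1$, then $\theta-\beta$ is a root, which forces $\langle\beta,\lambda\rangle=1$. The roots not orthogonal to $\theta$ span the root space, so $\lambda=\theta^\vee$.

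At a general point of a divisorial component of the jumping locus we have $h^1(f^*\mathcal G)=1$. So one factor $f^*P_j$ has type $\theta_j^\vee$ and the others are rigid. This type is topologically trivial. Hence $e_j\mid d$ and the component lies in $\Theta_j$.

The same description holds at a general point of any component of $\Theta_j$. There $h^1(f^*\mathcal End\,E)$ exceeds its generic value, so $f$ is jumping. This also proves distinctness and the last assertion.

*Step 2: nonemptiness.* If $\Theta_j$ were empty, then $\mathcal G_j$ would be trivial on every $d$-fold cover of a line in $U$, and hence on every line in $U$. Transport along the lines through a fixed point would trivialize $\mathcal G_j$ on a big open set. This contradicts stability.

*Step 3: $\Theta_j\cap R'$ is smooth outside codimension 3 in $R'$.* By Step 1, it is enough to exclude $h^1(f^*\mathcal G_j)=2$ for $f\in\Theta_j\cap R'$. Suppose this occurs, with type $\lambda$. In rank one, $\langle\theta_j,\lambda\rangle$ is even, so (2.1) cannot equal 2. In higher rank, $\theta_j$ is a sum of two positive roots, so $\langle\theta_j,\lambda\rangle\ge3$ would give $h^1\ge3$.

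Hence $\langle\theta_j,\lambda\rangle=2$, and $H^1(f^*\mathcal G_j)$ is the lowest graded piece of $\mathfrak g_j$ under $\lambda$. This piece is an irreducible module for the centralizer of $\lambda$, which is a connected group of automorphisms of the bundle. On the other hand, the nontrivial bundles form a curve in the two-dimensional miniversal base. Each line of its tangent cone is invariant under this group, a contradiction.

*Step 4: irreducibility.* Suppose that $\Theta_j$ has two components. Their closures in $\Pi_d$ meet in a nonempty set-theoretic complete intersection $Y$ of codimension 2. By Step 3 and Proposition 2.3(ii), a general point of each component of $Y$ either is not a morphism or meets $\mathrm{Sing}\,E$.

If $n=2$, then $U=\mathbb P^2$, and $Y$ is the irreducible locus of tuples with a common zero. Consider the point $z(z-1)f_0\in Y$, with $f_0\in R_{d-2}$.

If $n\ge3$, the tuples with a common zero have codimension $\ge3$. So $Y$ is the closure of the locus of maps meeting certain codimension-3 components of $\mathrm{Sing}\,E$. Consider a general map sending $0$ and $1$ to general points of one of these components. It meets $\mathrm{Sing}\,E$ nowhere else.

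In both cases $Y$ has exactly two branches at the chosen point, coming from $z=0$ and $z=1$. They are smooth of codimension 2. They are transverse, because the 1-jets at 0 and 1 can be prescribed independently. So they meet in codimension 2 in $Y$. This contradicts Hartshorne's theorem that a complete intersection is formally locally connected in codimension one [H]. ∎

## 3. THE NUMBER OF JUMPING CURVES

Now let $E$ be any semistable reflexive sheaf of rank $r$. Let $E_\alpha$ be the reflexive hulls of the factors of a Jordan–Hölder filtration. Put
$$w_i(E)=\sum_\alpha v_i(E_\alpha),\qquad e(E)=\mathrm{lcm}_\alpha\, e(E_\alpha),$$
where $e=1$ for a line bundle. On a general rational curve, $E$ is balanced if and only if all the $E_\alpha$ are. By Corollary 2.4, for $d\ge r^4$ this happens exactly when $e(E)\mid d$.

Suppose that $E$ has generic type $(k,\dots,k)$ in degree $d$. The *weight* of a smooth fibre $\pi^{-1}(b)$ is the length at $b$ of $R^1\pi_*(F^*E\otimes\mathcal O(-k-1))$, where $\mathcal O(1)$ is a line bundle of fibre degree 1 near that fibre. It is positive exactly for jumping fibres. The sum of the weights is the number $J_{d,E}(a.)$ of [R].

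**Theorem 3.1.** *Let $E$ be a semistable reflexive sheaf of rank $r$ on $\mathbb P^n$ that is balanced on a general rational curve of degree $d$. Then*
$$J_{d,E}(a.)\ \le\ \delta(E)\,N_d(2,a.)-\sum_{1\le i\le d/2}w_i(E)\,D_i(a.),\tag{3.1}$$
*and equality holds whenever $d\ge2r^4$.*

*Proof.* The Jordan–Hölder filtration is a filtration by subbundles on a big open set. Pull it back to $X$ and saturate. This gives a filtration of $F^*E$ with torsion-free quotients $\mathcal E_\alpha$, which agree with $F^*E_\alpha$ outside finitely many points on smooth fibres. We have $\delta=c_1^2/(2\,\mathrm{rk})-\mathrm{ch}_2$, and $c_1(\mathcal E_\alpha)/\mathrm{rk}\,\mathcal E_\alpha$ does not depend on $\alpha$. Hence
$$\delta(E)L^2=\sum_\alpha\delta(\mathcal E_\alpha).\tag{3.2}$$

Let $\mathcal E'_\alpha$ be the sheaf on $X'$ that agrees with $\mathcal E_\alpha$ away from the points $\sigma(C_1)$ and is locally free at them. By Lemma 2.5, near $C_1$ we have $\mathcal E_\alpha=\bigoplus\mathcal O(-k_lC_1)$ and $\sigma^*\mathcal E'_\alpha=\bigoplus\mathcal O$, where $(k_l)$ is the generic type of $E_\alpha$ in degree $i$. Thus $C_1$ contributes
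$$-\Big(\sum k_l\Big)[C_1]-\frac12\Big(\sum k_l^2\Big)[\mathrm{pt}]$$
to $\mathrm{ch}(\mathcal E_\alpha)-\sigma^*\mathrm{ch}(\mathcal E'_\alpha)$. It follows that
$$\delta(\mathcal E_\alpha)=\delta(\mathcal E'_\alpha)+\sum_iv_i(E_\alpha)D_i(a.).\tag{3.3}$$

Let $\pi':X'\to B$ be the projection, and let $\mathcal F_\alpha=\mathcal E'_\alpha(-k-1)$, of rank $s$. On the general fibre it is $\mathcal O(-1)^s$, so $\pi'_*\mathcal F_\alpha=0$. Riemann–Roch on $X'$ gives
$$\chi(\mathcal F_\alpha)=s\Big(\chi(\mathcal O_{X'})-\frac{K_{X'}^2}8\Big)+\frac s2\Big(\frac{c_1(\mathcal F_\alpha)}s-\frac {K_{X'}}2\Big)^2-\delta(\mathcal E'_\alpha).$$
The first term vanishes on a $\mathbb P^1$-bundle. The second vanishes because the class in parentheses has fibre degree 0. So $\delta(\mathcal E'_\alpha)$ is the length of $R^1\pi'_*\mathcal F_\alpha$.

At a smooth fibre of $\pi$, these lengths add up to the weight, since the zeroth direct images vanish. Combining this with (3.2) and (3.3), we get
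$$\delta(E)L^2=J_{d,E}(a.)+\sum_iw_i(E)D_i(a.)+\varepsilon,\tag{3.4}$$
where $\varepsilon\ge0$ is the total length at the fibres $\sigma(C_2)$. This proves (3.1).

We have $\varepsilon=0$ if and only if every $\mathcal E'_\alpha$ is balanced on every $\sigma(C_2)$. This is automatic in rank one. For $d\ge2r^4$, it follows from Proposition 2.6 applied to $E_\alpha$. ∎

The argument for (3.4) also works with the trivial filtration, with $v_i(E)$ in place of $w_i(E)$.

Next we drop the weights and the balancedness assumption. Let $h_j$ be the dual Coxeter number of $G_j$.

**Theorem 3.2.** *Let $E$ be stable of rank $r\ge2$, with notation as in Sect. 2. For every $d\ge2r^4+2\nu r^2$, the number of irreducible jumping curves in $B(a.)$, each counted once, is*
$$\sum_{j\,:\,e_j\mid d}\frac1{2h_j}\Big(c_2(\mathcal G_j)\,N_d(2,a.)-\sum_{1\le i\le d/2}v_i(\mathcal G_j)\,D_i(a.)\Big).\tag{3.5}$$
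*The $j$-th term counts those on the prime divisor $\Theta_j$. If $G\supset SL_r$, the number is 0 when $r\nmid dc_1(E)$, and is the right side of (3.1) otherwise.*

*Proof.* By Proposition 2.7 and (GP), the jumping curves in $B$ are its transverse intersections with the $\Theta_j$, at general points of these. For $e_j\mid d$, apply (3.4) to $\mathcal G_j$. Proposition 2.6, applied to $E$, gives $\varepsilon=0$. So the expression in parentheses in (3.5) is $J_{d,\mathcal G_j}(a.)$. It remains to show that each weight in this count is $2h_j$.

On $\mathbb P^1\times\mathbb P^1$, fibred over the second factor, take the extension
$$0\to\mathcal O(-1,1)\to\mathcal V\to\mathcal O(1,-1)\to0$$
given by a quadratic form on the base with two simple zeros. Near each zero, $\mathcal V$ is the miniversal deformation of $\mathcal O(1)\oplus\mathcal O(-1)$. It is trivial on the other fibres. A representation of $SL_2$ with weights $m_l$ gives an associated bundle with $\delta=\sum m_l^2$. By the Riemann–Roch computation above, each of its two special fibres has weight $\frac12\sum m_l^2$.

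The homomorphism $SL_2\to G_j$ of the highest root induces an isomorphism on $H^1(\mathrm{ad})$. So it takes this deformation to the miniversal deformation of type $\theta_j^\vee$. The weight for $\mathcal G_j$ is therefore $\frac12\sum_\beta\langle\beta,\theta_j^\vee\rangle^2=2h_j$, where the sum is over all roots. If $G\supset SL_r$, the same computation in the standard representation gives weight 1 for $E$. ∎

**Remark 3.3.** The proofs use only property (GP) of $B$. For $d\ge3$, general complete intersections of very ample divisors on $M_d$ also have this property, and their classes span the numerical classes of curves. This gives (0.1), and likewise the class of each $\Theta_j$.

The bound in Theorem 3.2 must depend on more than $r$. Take a stable rank 2 bundle on $\mathbb P^2$ with $c_1=0$, such that a section of $E(1)$ has zero scheme $(x^N,y^N)$. For $d\le N-2$, every curve through the origin has weight $\ge N-d\ge2$. So the unweighted count is smaller than (3.5), which here equals $J_{d,E}$.

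**Example 3.4.** Suppose that $E$ satisfies AB and T and that $r\mid dc_1(E)$. Use the trivial filtration. By (2.3), the bundle on $\sigma(C_2)$ is, up to twist, the elementary enlargement of $E|_{C_2}$ along the positive subspace of $E|_{C_1}$. It is balanced by [R, Proposition 2.2]. So $\varepsilon=0$ for every $d$, and the case treated in [R] takes the form
$$J_{d,E}(a.)=\delta(E)N_d(2,a.)-\sum_{i\le d/2}\frac{s_i(r-s_i)}{2r}D_i(a.),$$
where $s_i$ is the least nonnegative residue of $ic_1(E)$ modulo $r$. This gives Barth's degree $c_2$, and the Manaresi–Vitter degrees $c_2$ and $c_2-1$.

For $T_{\mathbb P^2}$ and $d=4$ we get $\frac34\cdot620-\frac14\cdot1620=60$. As a check, a quartic jumps when its three coordinates have a linear syzygy, that is, when it has a triple point. The classical number of such quartics through 10 points is $15(4-2)^2=60$. The arXiv text of [R, Example 3.2] prints 7944 for this number.

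**Example 3.5.** We show that no formula in the Chern classes and generic splitting types of $E$ gives $J_{d,E}$ for all $d$.

Let $V=H^0(\mathcal O_{\mathbb P^2}(1))$. Let $M=M_0\oplus M_1\oplus M_2$ be a graded $\mathrm{Sym}\,V$-module of dimensions $(3,9,3)$, such that each nonzero $l\in V$ is injective on $M_0$ and maps $M_1$ onto $M_2$. The Koszul complex
$$M_0\otimes\Omega^2(2)\to M_1\otimes\Omega^1(1)\to M_2\otimes\mathcal O$$
is a monad. Its cohomology $E_M$ has rank 12, and its Chern classes do not depend on $M$. On a line we have $\Omega^1(1)=\mathcal O\oplus\mathcal O(-1)$, and we find $E_M=\mathcal O^6\oplus\mathcal O(-1)^6$ there.

On a smooth conic $q=0$, the bundle $\Omega^1(1)$ has no cohomology. So $H^0$ of the restriction of $E_M$ is the kernel of a natural map $M_0\to M_2$. This map is multiplication by $q$, up to a nonzero scalar. By naturality it is enough to check this for $\mathrm{Sym}\,V$, where the complex resolves $\mathcal O(2)$. Hence $E_M$ is balanced on the conic if and only if $q:M_0\to M_2$ is bijective.

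First take $M=V^*\oplus\mathrm{End}\,V\oplus V$, with
$$l\cdot\phi=l\otimes\phi,\qquad l\cdot A=A(l)+\mathrm{tr}(A)\,l .$$
Then $q$ acts by its symmetric matrix, so no smooth conic jumps and $J_{2,E_M}=0$.

Next take three copies of $\mathbb C\oplus V\oplus\mathbb C$, with multiplication given by a nondegenerate symmetric form. Then $q$ acts by a scalar that is linear in $q$, and $J_{2,E_M}>0$.

Both bundles are balanced on a general conic, so both are semistable. Smoothing chains of general conics and at most one line shows that both are generically almost balanced in every degree. So their generic splitting types agree.

**Example 3.6.** For $r\ge7$ with $r\equiv3\pmod4$, there is a stable bundle of rank $r$ on $\mathbb P^2$ for which (3.1) is strict at $d=r^2-5r$.

Put $k=r-1$ and let $\ell$ be the line $x_0=0$. Define $E$ by
$$\mathrm{Sym}^kT\subset E\subset(\mathrm{Sym}^kT)(\ell),$$
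allowing a simple pole along $\ell$ in the direction $T_\ell^{\otimes k}$. Then $c_1(E)=3kr/2+1$ is prime to $r$.

The bundle $T$ is the elementary enlargement of $T(-\log\ell)=\mathcal O(1)^2$ along $\ell$ in the direction $(x_1:x_2)$. For a map $f$ of degree $j$, the $j$ points of $f^{-1}(\ell)$ and these directions can be prescribed arbitrarily. Conversely, take an almost balanced bundle of rank 2 and degree $3j$, with general lines in $j$ of its fibres. The subsheaf of sections with values in those lines is $\mathcal O(j)^2$. Hence, for general $f$, the bundle $f^*T$ is almost balanced and the $j$ lines $T_\ell$ are general in its fibres.

The $k$-th powers span $\mathrm{Sym}^k\mathbb C^2$. So the type of $f^*E$ is obtained from that of $\mathrm{Sym}^kf^*T$ by raising a smallest entry by 1, $j$ times in succession.

The integer $d=r(r-5)$ is even and divisible by $r$, so $E$ is generically balanced in degree $d$. Thus $E$ is semistable, and it is stable by coprimality. The integer $i=d/2=\binom{k-1}2-3$ is odd. In degree $i$ the process therefore starts from $(0,1,\dots,k)$, up to a shift. After subtracting the mean, it ends at
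$$(2,1,0,\dots,0,-1,-1,-1).$$

At a fibre in $\Delta_{d/2}$, both components carry this type. By (2.3), the bundle on $\sigma(C_2)$, normalized to degree 0, contains $\mathcal O(2-1)=\mathcal O(1)$. So it is not balanced. Since $D_{d/2}>0$, we have $\varepsilon>0$ in (3.4).
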